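# Robust counterexamples to the regularity of Mané projections for reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the failure of smooth finite-dimensional reduction can survive every small perturbation of the nonlinearity. For a fixed triangular diffusion matrix, we construct an open set of $x$-independent reaction terms, containing polynomials, for which the global attractor of the reaction–diffusion system has no Mané projection with log-Lipschitz inverse. The attractor is finite-dimensional, but the directions of its chords are dense in the unit sphere of the phase space. Thus no Fourier mode is a Lipschitz function even of all the others. We also obtain open sets of counterexamples, and real analytic ones, for abstract parabolic equations with bounded spectral gaps.

## Introduction

The global attractor $\mathcal A$ of a dissipative parabolic equation in a bounded domain usually has finite fractal dimension [2]. By Mané's theorem, most linear maps $P$ from the phase space $H$ to $\mathbb R^N$ are then injective on $\mathcal A$ for large $N$. The value of this reduction depends on the regularity of $P^{-1}$. For smooth equations it is Hölder continuous, with an exponent tending to one as $N\to\infty$ [9]. Since a Hölder vector field need not determine its trajectories, one would like to have
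$$\|u-u'\|\le C|P(u-u')|\Big(\log\frac C{|P(u-u')|}\Big)^\gamma,\qquad u,u'\in\mathcal A,\tag{0.1}$$
with $\gamma=0$ (the Lipschitz case) or at least with $\gamma>0$ (the log-Lipschitz case), see [15, 16, 17].

For the abstract equation
$$\partial_tu+Au=F(u),\tag{0.2}$$
where $A$ is positive and self-adjoint with eigenvalues $\lambda_n\to\infty$ and $F:H\to H$ is Lipschitz, one sufficiently large gap $\lambda_{n+1}-\lambda_n$ gives an inertial manifold [6]. This is an invariant Lipschitz graph over finitely many modes which contains $\mathcal A$, so (0.1) holds with $\gamma=0$. Inertial manifolds are also known in several cases without the gap condition [10, 13, 14]; see [20] for a survey.

In the opposite direction, Romanov [18] found an obstruction based on the parity of the number of real eigenvalues at two equilibria. It is stable under perturbations, but it concerns invariant $C^1$-manifolds and says nothing about (0.1). Eden, Kalantarov and Zelik [5] showed that, if the gaps are bounded, there is a smooth $F$ for which (0.1) fails for every $P$. Kostianko and Zelik obtained Lipschitz counterexamples among one-dimensional reaction–diffusion–advection systems [11] and, through the Kwak transform, among equations whose leading part has Jordan cells [12].

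These counterexamples to (0.1) are built on two trajectories which approach each other super-exponentially. This requires infinitely many exact cancellations, arranged with cut-off functions. It therefore left open the possibility that (0.1) holds for generic, or for all analytic, nonlinearities. Both questions are raised in [5, Remark 5.1], and the case of reaction–diffusion systems is raised in [5, Remark 5.3].

Our aim is to answer them. We consider
$$\partial_tu=a\,\partial_x^2u+g(u),\quad x\in(0,\pi),\qquad \partial_xu|_{x=0,\pi}=0,\qquad a=\begin{pmatrix}I&0\\I&I\end{pmatrix},\tag{0.3}$$
where $u\in\mathbb R^{22}$. Note that $a+a^*>0$. We assume that $g$ is smooth and satisfies the usual conditions
$$g(u)\cdot u\le C-|u|^2,\qquad g'(u)\le C.\tag{0.4}$$
Then (0.3) has a global attractor, which consists of smooth functions and has finite fractal dimension [2]. We regard it as a subset of $H=L^2$.

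**Definition 0.1.** A set $\mathcal A$ in an infinite-dimensional Hilbert space is *omnidirectional* if there are a point $u_*\in\mathcal A$, increasing finite-dimensional subspaces $V_n$ with dense union, and constants $C_n>0$, $\alpha_n\in(0,1]$ with the following property. For every $v\in V_n$ with $\|v\|\le1$ and every $\rho\in(0,1]$, there are $u,u'\in\mathcal A$ such that
$$\|u-u_*\|+\Big\|\frac{u'-u}\rho-v\Big\|\le C_n\rho^{\alpha_n}.\tag{0.5}$$

The main result of the paper is the following.

**Theorem 0.2.** *There are a smooth map $g_0$, a ball $B_R\subset\mathbb R^{22}$ and $\varepsilon>0$ such that the attractor of (0.3) is omnidirectional for every smooth $g$ satisfying (0.4) and $\|g-g_0\|_{C^2(B_R)}<\varepsilon$. Some of these $g$ are polynomials.*

The same mechanism works for (0.2).

**Theorem 0.3.** *Let $\sup_n(\lambda_{n+1}-\lambda_n)<\infty$, and let $\inf_n(\lambda_{n+l}-\lambda_n)>0$ for some $l$. Then the attractor of (0.2) is omnidirectional for all $F$ in a non-empty $C^1_b$-open subset of $C_b^\infty(H,H)$. This subset contains real analytic maps.*

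**Corollary 0.4.** *The attractors in both theorems have the following properties.*

1. *The vectors $(u'-u)/\|u'-u\|$, $u\ne u'\in\mathcal A$, are dense in the unit sphere of $H$. In particular, no Fourier coefficient is a Lipschitz function of the remaining ones on $\mathcal A$.*
2. *For every $N$ there is $\theta<1$ such that no $C^2$-map $P:H\to\mathbb R^N$, linear or not, has a $\theta$-Hölder inverse on $\mathcal A$. Hence (0.1) fails for all $P$ and $\gamma$, and $\mathcal A$ lies in no log-Lipschitz graph over a finite-dimensional space.*
3. *No bi-log-Lipschitz embedding of $\mathcal A$ into $\mathbb R^N$ takes trajectories to solutions of an ODE with a Lipschitz vector field.*

The proof uses no exact cancellations. We show by induction that the chords of $\mathcal A$ fill out the space of the $n$ slowest directions. To pass to $n+1$, we follow a connected family of orbits along which the $n$th direction is turned towards the next one by a varying angle, and apply the intermediate value theorem.

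Several ingredients are borrowed. The alternating rotations of adjacent modes come from [18, 5], and the observation that a Jordan cell acts like an advection term comes from [12]. The product of an Anosov map and a horseshoe goes back to Abraham and Smale [1]. The induction is close in spirit to the step-by-step raising of the order of a tangency in [7] and to the blenders of [3].

The paper is organized as follows. Section 1 contains two lemmas on linear equations whose gaps can be closed. In Section 2 we prove a general criterion for robust omnidirectionality, together with Corollary 0.4. It is applied to (0.3) in Section 3 and to (0.2) in Section 4. Limitations and open problems are discussed in Section 5.

## Section 1. Linear equations with switchable gaps

In this section we isolate the properties of the equation in variations which are used later. Let $e_n$ be the standard basis of $\ell^2$, let $P_n$ project onto the first $n$ coordinates, and let $Q_n=1-P_n$.

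Fix $\beta\in\{0,1\}$, integers $n_0,J\ge1$ and numbers $K\ge1$, $\delta>0$. Put $w_n=\max\{n,n_0\}^\beta$. Give every $n\ge n_0$ a *type* $j(n)\in\{1,\dots,J\}$, with $j(n+1)\ne j(n)$. Consider
$$c'+A(t)c=G(t)c,\qquad A(t)=\operatorname{diag}(\lambda_n(t)),\tag{1.1}$$
together with continuous *switches* $\tau_1(t),\dots,\tau_J(t)\in[0,1]$, at most one of which is non-zero at any time. An index $n\ge n_0$ is *open* at time $t$ if $\tau_{j(n)}(t)=0$. Below, (1.1) is always a linearized parabolic equation, so it is well posed and the energy identities hold.

Take the $2\times2$ block of $-A(t)+G(t)$ on $\operatorname{span}\{e_n,e_{n+1}\}$. Let $\Theta_n(t,\varphi)$ be the angular velocity of this planar vector field at the polar angle $\varphi$.

**Definition 1.1.** Equation (1.1) is a *ladder* if the following conditions hold.

- **(L1)** $0\le\lambda_n(t)\le\lambda_{n+1}(t)\le Cn^{1+\beta}$, and $\lambda_{n+1}(t)-\lambda_n(t)\ge w_n/K$ whenever $n$ is open.
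- **(L2)** $\sum_iw_i^{-2}|(G(t)c)_i|^2\le K^2\delta^2\|c\|^2$.
- **(L3)** Let $n>n_0$, and let $\tau_j(t)=0$ for all $j\ne j(n)$. Then $\Theta_n(t,-\pi/4)\ge\delta w_n/K$. If moreover $\tau_{j(n)}(t)=1$, then $\Theta_n(t,\varphi)\ge\delta w_n/K$ for all $\varphi$.

An *$n$-plane* is the graph of a linear map $\Gamma:P_n\ell^2\to Q_n\ell^2$ with $\|\Gamma\|\le1$, and $\Gamma$ is its *slope*. The first lemma is a version of the usual cone property [14].

**Lemma 1.2.** *There is $K_1=K_1(K)\ge1$ such that the following holds if $\kappa:=K_1\delta\le1/2$. Let (1.1) be a ladder and let $n$ be open on $[s,t]$. Put $\mu=(\lambda_n+\lambda_{n+1})/2$ and $\gamma_n=w_n/(8K)$.*

1. *The cones $\|Q_nc\|\le\kappa\|P_nc\|$ and $\|Q_nc\|\le\|P_nc\|$ are positively invariant. Solutions in them satisfy $\|P_nc(t)\|\ge e^{-\int_s^t\mu}\|P_nc(s)\|$.*
2. *If $\|Q_nc(t)\|>\|P_nc(t)\|$, then the same is true on $[s,t]$, and $\|Q_nc(t)\|\le e^{-\int_s^t(\mu+\gamma_n)}\|Q_nc(s)\|$.*
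3. *The images of any two $n$-planes are $n$-planes whose slopes differ by at most $2e^{-\gamma_n(t-s)}$.*

*Proof.* Let $D=|A-\mu|$, so that $D\ge4\gamma_n$. We claim that $w_i^2\le C(K)w_n|\lambda_i-\mu|$ for all $i$. This is clear if $\beta=0$ or $i\le n$. Let $\beta=1$ and $i>n$. At least one of any two consecutive indices is open, so $\lambda_i-\mu\ge(i-n)i/C(K)$. The claim follows because $i/(i-n)\le2n$.

By (L2), we get $\|D^{-1/2}Gc\|^2\le K_2\delta^2\gamma_n\|c\|^2$ with $K_2=K_2(K)\ge1$. Hence $p=P_nc$ and $q=Q_nc$ satisfy
$$\frac d{dt}\|p\|^2+2\mu\|p\|^2\ge\gamma_n\big(4\|p\|^2-K_2\delta^2\|c\|^2\big),$$
$$\frac d{dt}\|q\|^2+2\mu\|q\|^2\le-\gamma_n\big(4\|q\|^2-K_2\delta^2\|c\|^2\big).$$
Take $K_1=2\sqrt{K_2}$. The first right-hand side is non-negative if $\|q\|\le2\|p\|$. The second is at most $-2\gamma_n\|q\|^2$ if $\|q\|\ge\kappa\|p\|/2$. This proves assertions 1 and 2, and shows that $n$-planes are mapped to $n$-planes.

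Now let $c,\tilde c$ be solutions in the two planes with $P_nc(t)=P_n\tilde c(t)$. Assertion 2, followed by assertion 1, gives
$$\|c(t)-\tilde c(t)\|\le e^{-\int_s^t(\mu+\gamma_n)}\big(\|P_nc(s)\|+\|P_n\tilde c(s)\|\big)\le2e^{-\gamma_n(t-s)}\|P_nc(t)\|.\qquad\square$$

From now on we assume that
$$\delta\le1/(8K^2K_1),\tag{1.2}$$
and call a plane *narrow* if its slope has norm at most $\kappa$.

Let $n>n_0$, and suppose that all switches except $\tau_{j(n)}$ vanish on $[0,T]$. Take narrow planes $E^-\subset E\subset E^+$ of dimensions $n-1$, $n$, $n+1$, and transport them by (1.1). The indices $n\pm1$ are open, so $E^\pm(t)$ remain narrow. Consequently $E(t)\cap\ker P_{n-1}$ is a line, and it projects onto a line in $\operatorname{span}\{e_n,e_{n+1}\}$. Let $\varphi(t)$ be the continuous polar angle of the latter, normalized by $|\varphi(0)|<\pi/4$.

**Lemma 1.3.** *If $\tau_{j(n)}\equiv0$, then $|\varphi(T)|<\pi/4$. If $\tau_{j(n)}=1$ on a subinterval of length $4\pi K/(\delta w_n)$, then $\varphi(T)\ge7\pi/4$.*

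*Proof.* In the first case $E(t)$ remains narrow.

For the second case, take a solution in $E\setminus E^-$. Subtract from it the time-dependent linear combination of solutions in $E^-$ which cancels its first $n-1$ coordinates. The resulting vector $\xi(t)$ spans $E(t)\cap\ker P_{n-1}$ and satisfies
$$\xi'=(-A+G)\xi-\zeta,\qquad \zeta\in E^-(t),\qquad P_{n-1}\zeta=P_{n-1}G\xi.$$
Let $\Pi=P_{n+1}-P_{n-1}$. Since $E^\pm(t)$ are narrow, $\|Q_{n+1}\xi\|\le\kappa\|\Pi\xi\|$ and $\|\Pi\zeta\|\le\kappa\|P_{n-1}G\xi\|$. By (L2) and (1.2),
$$\|\Pi GQ_{n+1}\xi\|+\|\Pi\zeta\|\le4K\delta\kappa w_n\|\Pi\xi\|\le\frac{\delta w_n}{2K}\|\Pi\xi\|.$$
Therefore $\varphi'\ge\Theta_n(t,\varphi)-\delta w_n/(2K)$. By (L3), $\varphi$ cannot cross the values $-\pi/4+\pi\mathbb Z$ downwards, and it increases by at least $2\pi$ on the given subinterval. $\square$

## Section 2. Robustly omnidirectional attractors

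In this section we show that a ladder, driven by a suitable finite-dimensional flow, makes the attractor omnidirectional. We consider
$$\partial_tu+A_0u=F(u).\tag{2.1}$$
Here $A_0\ge0$ is self-adjoint with compact resolvent in a Hilbert space $Y$. The phase space is $X=Y$ or $X=D(A_0^{1/2})$. The map $F:X\to Y$ is smooth, with derivatives bounded on bounded sets.

Let $S(t)$ be the semiflow and $S'(t,u)$ its derivative. If a global attractor $\mathcal A$ exists, Gronwall's inequality gives, for $u,u'\in\mathcal A$,
$$\begin{gathered}\|S'(t,u)\|\le Ce^{Ct},\qquad \|S(t)u'-S(t)u\|+\|S'(t,u')-S'(t,u)\|\le Ce^{Ct}\|u'-u\|,\\ \|S(t)u'-S(t)u-S'(t,u)(u'-u)\|\le Ce^{Ct}\|u'-u\|^2.\end{gathered}\tag{2.2}$$

We first describe the driving flow. Let $f$ be the product of a hyperbolic automorphism of $\mathbb T^2$ and a diffeomorphism of $S^2$ having a horseshoe with $J+1$ symbols. It has a hyperbolic set
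$$\Omega=\mathbb T^2\times\{0,\dots,J\}^{\mathbb Z}.$$
We denote the symbols of $\omega\in\Omega$ by $\omega_i$. Let $o$ be the fixed point with zero torus coordinate and zero symbols.

Embed the suspension manifold $\mathcal M$ of $f$ in $\mathbb R^m$, $m=10$, and regard $\Omega$ as a subset of its zero level. On a tubular neighbourhood $\mathcal N$ of $\mathcal M$, choose a vector field $h$ which projects to the suspension field and contracts the fibres exponentially. Take a trajectory entering $\mathcal N$ over the periodic orbit of $o$, and prolong it backwards by an arc ending at a point $z_*\notin\overline{\mathcal N}$. Extend $h$ to $\mathbb R^m$ so that this arc is a trajectory and $h(z)=z-z_*$ near $z_*$. The whole trajectory will be called the *connection*.

Next we define the switches. Fix open discs $U_0,U_1\subset\mathbb T^2$ with disjoint closures. In the coordinates $(y,y',t)\in\mathbb T^2\times S^2\times[0,1]$ on $\mathcal M$, put
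$$\tau_j=\vartheta(y)\,\zeta_j(y')\,\zeta(t),\qquad j=1,\dots,J.$$
The factors are smooth functions with values in $[0,1]$, chosen as follows:

- $\vartheta=0$ near $\overline U_0$ and $\vartheta=1$ near $\overline U_1$;
- $\zeta_j=1$ near the cylinder $\{\omega_0=j\}$, and the supports of the $\zeta_j$ are disjoint and avoid $\{\omega_0=0\}$;
- $\zeta\in C_0^\infty(0,1)$ equals $1$ on $[1/4,3/4]$.

Extend the $\tau_j$ constantly along the fibres near $\mathcal M$, and cut them off inside $\mathcal N$. Their supports avoid the connection.

**Definition 2.1.** A nonlinearity $F_0$ is a *model* if $X$ contains an affine copy of $\mathbb R^m$, with a continuous affine retraction $z:X\to\mathbb R^m$, such that the following holds.

- **(M1)** On $\mathcal N$, equation (2.1) with $F=F_0$ reduces to $z'=\eta h(z)$, where $\eta>0$. The linearized flow induced on $X/\mathbb R^m$ over $\mathcal M$ has an exponential dichotomy.
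- **(M2)** There are a neighbourhood $\mathcal U\subset X$ of $\mathcal M$ and isomorphisms $B(z):X\to\ell^2$, smooth in $z$ and equal to a fixed $B_0$ where all $\tau_j$ vanish, with the following property. If $F$ is $C^1$-close to $F_0$ and $u(t)$ is a solution in $\mathcal U$, then the substitution $c=B(z(u(t)))v$ turns the equation in variations into a ladder with switches $\tau_j(z(u(t)))$. Its parameters are fixed and satisfy (1.2) and
$$\eta\le\delta w_{n_0}/(16\pi K).\tag{2.3}$$
- **(M3)** For $F=F_0$ there is a hyperbolic equilibrium whose unstable manifold $\mathcal W$ has dimension $n_0+1$. It contains a trajectory converging to the periodic orbit of $o$, along which $T\mathcal W$ is eventually a narrow plane.

Here and below, $X$ is identified with $\ell^2$ by $B_0$. Closeness to $F_0$ is measured in $C^1$ on a bounded neighbourhood of the union of $\mathcal M$ and the closure of the trajectory in (M3).

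The main result of this section is the following theorem.

**Theorem 2.2.** *Let $F$ be sufficiently $C^1$-close to a model, and let (2.1) have a global attractor $\mathcal A$. Then $\mathcal A$ is omnidirectional in $X$.*

*Proof.* Let $\Sigma\subset\mathcal U$ be the hypersurface on which $z(u)$ lies over the zero level of $\mathcal M$. Let $\mathcal R$ be the return map to $\Sigma$ near $\Omega$.

For $F=F_0$, the derivative of $\mathcal R$ over $\Omega$ is block triangular, and both diagonal blocks are hyperbolic by (M1). So $\Omega$ is a hyperbolic set of $\mathcal R$. Moreover, $\mathcal R$ depends continuously on $F$ in the $C^1$ topology.

We use the shadowing and stable manifold theorems for hyperbolic sets of $C^1$-maps in Banach spaces, see [19] and [8, §7.6]. They give $\nu\in(0,1)$ such that, for every small $\varepsilon_0>0$ and all $F$ close enough to $F_0$:

- there is a continuous map $\omega\mapsto u_\omega\in\Sigma$ with $\mathcal Ru_\omega=u_{f\omega}$ and $\|u_\omega-\omega\|\le\varepsilon_0/4$;
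- two forward orbits of $\mathcal R$ which stay within $\varepsilon_0$ of the same orbit in $\Omega$ are within $C\nu^i$ of each other after $i$ steps;
- the local stable manifold of $u_\omega$ depends continuously on $\omega$ and $F$ in the $C^1$ topology.

The points $u_\omega$ lie on bounded complete trajectories, so they belong to $\mathcal A$.

Call a piece of a trajectory *quiet* if it lies in $\mathcal U$ and all switches vanish on it. Fix $\varepsilon_0$ so small that any solution starting on $\Sigma$ within $\varepsilon_0$ of a point $\omega$ behaves as follows until its return. It stays in $\mathcal U$, and the return time lies in $[1/(2\eta),2/\eta]$. It keeps a fixed distance from $\partial\mathcal U$ and from the supports of the $\tau_j$ with $j\ne\omega_0$. It is quiet if the torus coordinate of $\omega$ is in $U_0$. If that coordinate is in $U_1$ and $\omega_0\ne0$, then $\tau_{\omega_0}=1$ on a time interval of length $1/(4\eta)$.

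The induction will start from the disc provided by the next lemma.

**Lemma 2.3.** *If $F$ is close enough to $F_0$, there are a smooth open disc $\mathcal D\subset\mathcal A$, a compact set $\mathcal D'\subset\mathcal D$ and a neighbourhood $\mathcal O$ of $o$ in $\Omega$ with the following properties. The tangent spaces of $\mathcal D$ are $(n_0+1)$-planes. For each $\omega\in\mathcal O$, some point of $\mathcal D'\cap\Sigma$ has a forward orbit staying within $\varepsilon_0/2$ of the orbit of $\omega$.*

*Proof.* First let $F=F_0$. Take a late intersection $y$ of the trajectory in (M3) with $\Sigma$. Then its future is quiet and $E=T_y\mathcal W$ is narrow. Put $n=n_0+1$.

Given $v\in X$ and $T>0$, choose $v_T\in E$ with $P_nS'(T,y)(v-v_T)=0$. By Lemma 1.2, $\|P_n(v-v_T)\|\le\|Q_n(v-v_T)\|$. Since $E$ is narrow, the vectors $v_T$ are bounded. If $v_\infty$ is a limit point of them, the same lemma shows that $S'(t,y)(v-v_\infty)$ decays exponentially.

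Thus $\mathcal W$ is transversal at $y$ to the stable manifold of the periodic orbit. Both manifolds are invariant, so their intersections with $\Sigma$ are transversal in $\Sigma$. Compact pieces of $\mathcal W$ depend continuously on $F$ in the $C^1$ topology. Hence the intersection persists for $(F,\omega)$ near $(F_0,o)$. We take for $\mathcal D$ a small piece of the perturbed unstable manifold. $\square$

No further restriction on $F$ will be needed. Let
$$\Omega^-=\{\omega\in\Omega:\ \omega_i=0\text{ for all }i<0\}.$$
For $\omega\in\Omega^-$, the past of $u_\omega$ is quiet. For $n\ge n_0$, transport $P_nX$ from $u_{f^{-k}\omega}$ to $u_\omega$ and let $k\to\infty$. By Lemma 1.2, the slopes converge uniformly in $\omega$. The limits $V_n(\omega)$ are narrow planes. They depend continuously on $\omega$, are invariant along the quiet past, and satisfy $V_n(\omega)\subset V_{n+1}(\omega)$.

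**Lemma 2.4.** *Fix $n\ge n_0$. The following holds for every sufficiently large integer $b$ and all large $k$, uniformly in $\omega\in\Omega^-$. Let $T_k$ be the time of passage from $u_{f^{-k}\omega}$ to $u_\omega$, and let $y\in\mathcal A$ satisfy $\|y-u_{f^{-k}\omega}\|\le C\nu^{bk}$. Then the trajectory of $y$ is quiet on $[0,T_k]$, and $\|S(T_k)y-u_\omega\|\le e^{-k}$. Moreover, for every $n$-plane $E$, the slopes of $S'(T_k,y)E$ and $V_n(\omega)$ differ by at most $3e^{-k}$.*

*Proof.* By (2.2), the two trajectories and their linearized solution operators differ by at most $e^{Ck}\nu^{bk}$ on $[0,T_k]$. This gives the first two assertions.

Let $\tilde E=S'(T_k,u_{f^{-k}\omega})E$. By (2.3), $\gamma_nT_k\ge k$, so the slopes of $\tilde E$ and $V_n(\omega)$ differ by at most $2e^{-k}$. By Lemma 1.2, a unit vector of $\tilde E$ is the image of a vector in $E$ of norm at most $e^{C_nk}$. It therefore lies within $e^{(C+C_n)k}\nu^{bk}$ of the $n$-plane $S'(T_k,y)E$. It remains to take $b$ large. $\square$

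We now prove the following statement for all $n>n_0$.

**$(S_n)$** *There are $C>0$ and $\alpha\in(0,1]$ such that, for all $\omega\in\Omega^-$, all $v\in V_n(\omega)$ with $\|v\|\le1$ and all $\rho\in(0,1]$, some $u,u'\in\mathcal A$ satisfy*
$$\|u-u_\omega\|+\|\rho^{-1}(u'-u)-v\|\le C\rho^\alpha.\tag{2.4}$$

Let $n\ge n_0$, and assume $(S_n)$ if $n>n_0$. We prove $(S_{n+1})$. Fix $\omega\in\Omega^-$ and $v\in V_{n+1}(\omega)$ with $\|v\|\le1$. The constants below may depend on $n$, but not on $\omega$ or $v$.

*Step 1: reduction to a linear statement.* If $n=n_0$, a *seed* is a pair $(y,w)$ with $y\in\mathcal D'$ and $w\in T_y\mathcal D$. If $n>n_0$, it is a pair with $y=u_{\omega'}$, $\omega'\in\Omega^-$ and $w\in V_n(\omega')$. In both cases, (2.4) holds with $(u_\omega,v)$ replaced by any seed with $\|w\|\le1$. This follows from the smoothness of $\mathcal D$ or from $(S_n)$, respectively.

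It suffices to find, for every large $k$, a seed and a time $T\le Ck$ such that
$$\|w\|\le e^{C_1k},\qquad \|S(T)y-u_\omega\|+\|S'(T,y)w-v\|\le Ce^{-k}.\tag{2.5}$$
Indeed, suppose that $\rho e^{C_1k}\le1$. Apply (2.4) to the seed $(y,e^{-C_1k}w)$ at the scale $\rho e^{C_1k}$, and move the two resulting points by $S(T)$. By (2.2), their images make the left-hand side of (2.4) at most
$$Ce^{-k}+e^{C_2k}\rho^\alpha,$$
where we may assume $C_2\ge C_1$. The choice $k=\lfloor\frac{\alpha}{2C_2}\log\frac1\rho\rfloor$ gives $(S_{n+1})$ for small $\rho$, with a smaller exponent. For the other $\rho$ we take $u=u'=u_\omega$ and enlarge $C$.

*Step 2: an arc of pasts.* Fix $b$ for which Lemma 2.4 holds at all indices from $n_0$ to $n+1$, and put $l=(b+1)k$. Let $\omega^s$, $0\le s\le s_*$, be obtained from $f^{-l}\omega$ by shifting the torus coordinate a distance $s$ along the stable direction. If $n>n_0$, we also replace its zeroth symbol by $j(n)$. Note that $\omega^s\in\Omega^-$.

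The stable direction is irrational. We can therefore fix $s_*$, independently of $k$ and $\omega$, so that the torus coordinates of $\omega^s$ meet $U_0$, $U_1$ and a prescribed neighbourhood of $0$. There is then a fixed $i_0$ such that
$$\|f^i\omega^s-f^{i-l}\omega\|\le\varepsilon_0/2\quad\text{for } i\ge i_0.$$
Consequently, if the orbit of a point $y\in\Sigma$ stays within $\varepsilon_0/2$ of the orbit of $\omega^s$, then
$$\|\mathcal R^{bk}y-u_{f^{-k}\omega}\|\le C\nu^{bk}.\tag{2.6}$$
For such $y$, let $T(y)$ be the time of passage from $y$ to $\mathcal R^{bk}y$, plus $T_k$. Then $T(y)\le Ck$.

*Step 3: the case $n=n_0$.* For large $k$ we can choose $s$ with $\omega^s\in\mathcal O$. Let $y\in\mathcal D'$ be the point given by Lemma 2.3. Its trajectory is quiet up to time $T(y)$. By (2.6) and Lemma 2.4, the image of $T_y\mathcal D$ at that time contains a vector within $Ce^{-k}$ of $v$. By Lemma 1.2, its preimage $w$ has norm at most $e^{C_1k}$. This gives (2.5).

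*Step 4: the case $n>n_0$.* Put $y_s=u_{\omega^s}$. Transport the planes $V_{n-1}(\omega^s)\subset V_n(\omega^s)\subset V_{n+1}(\omega^s)$ along the trajectory of $y_s$ up to time $T(y_s)$. Denote the results by $E_s^-\subset E_s\subset E_s^+$.

Only the switch $\tau_{j(n)}$ can be non-zero along this trajectory, so the indices $n\pm1$ stay open. By (2.6) and Lemma 2.4, the slopes of $E_s^\pm$ and $V_{n\pm1}(\omega)$ differ by at most $3e^{-k}$, for every $s$.

Let $\varphi_s$ be the final angle from Lemma 1.3. The initial planes, the trajectory and the time $T(y_s)$ depend continuously on $s$, and hence so does $\varphi_s$. If the torus coordinate of $\omega^s$ lies in $U_0$, then $\varphi_s<\pi/4$. If it lies in $U_1$, then $\varphi_s\ge7\pi/4$ by (2.3). Therefore $\varphi_s$ takes every value modulo $\pi$.

Write $v=v^-+\xi$, where $v^-\in V_{n-1}(\omega)$ and $\xi\in V_{n+1}(\omega)\cap\ker P_{n-1}$. Both terms have norm at most $3$. By the previous paragraph, there are $s$ and $\tilde\xi\in E_s$ with $P_{n+1}\tilde\xi=P_{n+1}\xi$. Since $\tilde\xi\in E_s^+$, we have $\|\tilde\xi-\xi\|\le Ce^{-k}$. Likewise, some $\tilde v^-\in E_s^-$ lies within $Ce^{-k}$ of $v^-$.

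The vector $\tilde v^-+\tilde\xi\in E_s$ is the image of some $w\in V_n(\omega^s)$. Lemma 1.2, applied at the open index $n+1$, gives $\|w\|\le e^{C_1k}$. Thus the seed $(y_s,w)$ satisfies (2.5), and the induction is complete.

Finally, put $u_*=u_o$ and $V_n=V_n(o)$. Suppose that $v$ is orthogonal to all $V_n$. Testing it against the vector of $V_n$ lying over $P_nv$ gives $\|P_nv\|\le\|Q_nv\|$ for all $n>n_0$, so $v=0$. Hence $\bigcup V_n$ is dense, and Theorem 2.2 is proved. $\square$

**Proof of Corollary 0.4.** Both main theorems will be deduced from Theorem 2.2, with $X$ continuously and densely embedded in $H$. Since each $V_n$ is finite-dimensional, (0.5) then holds in $H$ as well. Assertion 1 follows immediately.

For assertion 2, take $n>\max\{N,n_0\}$ and a unit vector $v\in V_n\cap\ker P'(u_*)$. For small $\rho$, the points in (0.5) satisfy
$$\|u'-u\|\ge\rho/2,\qquad |P(u')-P(u)|\le C\rho^{1+\alpha_n}.$$
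So any $\theta\in(1/(1+\alpha_n),1)$ has the required property.

For assertion 3, suppose that such an embedding exists. Let $\gamma$ be its logarithmic exponent and $L$ the Lipschitz constant of the ODE. Choose $n$ with $\lambda_n(t)\ge L+1$ along the periodic orbit of $u_*$. Given a large $T$, choose a unit vector $v\in V_{n+1}$ with $P_nS'(T,u_*)v=0$. By Lemma 1.2, $\|S'(T,u_*)v\|\le e^{-(L+1)T}$.

Use (0.5) with $\rho=e^{-bT}$, where $b$ is large and independent of $T$. By (2.2), $\|S(T)u'-S(T)u\|\le C\rho e^{-(L+1)T}$. Solving the ODE backwards gives
$$\rho\le C\|u'-u\|\le CT^{2\gamma}e^{LT}\rho e^{-(L+1)T},$$
which is false for large $T$. $\square$

## Section 3. Reaction–diffusion systems

In this section we prove Theorem 0.2 by constructing a model of the form (0.3). Let $M=m+1=11$ and write $u=(p,r)\in\mathbb R^M\times\mathbb R^M$. Let $H^2_N$ be the space of $H^2$-functions satisfying the Neumann conditions. We take
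$$X=H^2_N\times H^1,\qquad Y=H^1\times L^2,\qquad A_0=-\partial_x^2,\qquad F(u)=g(u)+(0,p_{xx}).$$
Then (0.3) has the form (2.1). A $C^2$-small change of $g$ on a large ball gives a $C^1$-small change of $F$ on a given bounded subset of $X$.

Since $g$ may not depend on $x$, we recover the function $\cos x$ from a stationary pattern. Let $\psi(s)=2s-s^3$. The only Neumann solutions of $p''+\psi(p)=0$ which are odd about $\pi/2$ are $0$ and $\pm p_*$, where $p_*'<0$ on $(0,\pi)$, see [4].

**Lemma 3.1.** *The Neumann operator $\partial_x^2+\psi'(p_*)$ is invertible and has exactly one positive eigenvalue. Moreover, $\cos x=\Psi(p_*(x))$ for some $\Psi\in C^\infty(\mathbb R)$.*

*Proof.* On functions odd about $\pi/2$, the operator is strictly smaller than $\partial_x^2+2-p_*^2$. The largest eigenvalue of the latter there is $0$, with eigenfunction $p_*$. Among even functions, $p_*'$ is a Dirichlet eigenfunction of constant sign with eigenvalue $0$. By strict interlacing on $(0,\pi/2)$, the first even Neumann eigenvalue is positive and the second is negative.

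The function $p_*$ extends to a smooth even $2\pi$-periodic function, so it is a smooth function of $\cos x$. This function has positive derivative on $[-1,1]$, because $p_*'<0$ on $(0,\pi)$ and $p_*''\ne0$ at the endpoints. We extend its inverse smoothly to $\mathbb R$. $\square$

**Proof of Theorem 0.2.** *Step 1: the reaction term.* Let $J=M+1$. For each type $j$ and each $\tau\in[0,1]$, we define numbers $s_i,\sigma_i$, $1\le i\le M$, and a matrix
$$W=\operatorname{diag}(\sigma_i^2)+W_1.$$
We put $s_i=\sigma_i=i/(M+1)$, except as shown in the table. Here $E_{ik}$ are the matrix units.

| Type | Modified numbers | $W_1$ |
|---|---|---|
| $j<M$ | $s_j=\sigma_j=\frac{j+\tau}{M+1}$ | $\delta\tau(E_{j,j+1}-E_{j+1,j})$ |
| $j=M$ | $s_M=\sigma_M=\frac{M+\tau}{M+1}$ | $2\delta\tau\Psi(p_M)E_{MM}$ |
| $j=M+1$ | $s_1=\frac{1-\tau}{M+1}$, $\ \sigma_1=s_1+\delta\tau$ | $-2\delta\tau\sigma_1E_{11}$ |

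For $\tau=0$, all types give the same diagonal matrix $W_0$. Let $z=(p_1,\dots,p_m)$. Substituting $\tau=\tau_j(z)$ on the support of $\tau_j$ therefore defines a smooth matrix $W(p)$. Consider
$$\begin{aligned}p_t&=p_{xx}+(\eta h(z),\psi(p_M))-W(p)r,\\ r_t&=r_{xx}+p_{xx}+(0,\psi(p_M))-6r,\end{aligned}\tag{3.1}$$
where $\eta$ is fixed so that $\eta|h'|\le1/4$ on $\mathcal M$.

The affine copy of $\mathbb R^m$ consists of the states with $z$ constant in $x$, $p_M=p_*$ and $r=0$. The retraction takes the mean value of $z$. On this copy, (3.1) reduces to $z'=\eta h(z)$, and $\Psi(p_M)=\cos x$.

*Step 2: condition (M1).* Let $\mathcal L=\operatorname{diag}(\partial_x^2,\dots,\partial_x^2,\partial_x^2+\psi'(p_*))$. Since $r=0$ on $\mathcal M$, the equation in variations there is
$$p_t=\mathcal Lp+\eta h'(z)p-Wr,\qquad r_t=r_{xx}+\mathcal Lp-6r,\tag{3.2}$$
where $h'$ acts on the first $m$ components. By Lemma 3.1, the form
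$$q=-(\mathcal Lp,p)_{L^2}+\|r\|_{L^2}^2$$
is non-degenerate on $(H^1\times L^2)/\mathbb R^m$ and has one negative direction. For small $\delta$ we have $|W|\le2$. Using also $\|p_x\|_{L^2}\le\|p_{xx}\|_{L^2}$ for the first $m$ components, we obtain
$$\tfrac12q'\le-\tfrac34\|\mathcal Lp\|_{L^2}^2+3\|\mathcal Lp\|_{L^2}\|r\|_{L^2}-6\|r\|_{L^2}^2\le-\tfrac14\|\mathcal Lp\|_{L^2}^2-\|r\|_{L^2}^2.$$
So $q'$ is uniformly negative definite. By Lyapunov's criterion, the quotient flow has an exponential dichotomy with a one-dimensional unstable bundle. Parabolic smoothing transfers the dichotomy to $X/\mathbb R^m$.

*Step 3: condition (M2).* Let $p_{i,k}$ and $r_{i,k}$ be the coefficients of $\cos kx$ in the variations $p_i$ and $r_i$. The first $2M$ coordinates of $B(z)(p,r)$ are the mean values, and we assign $\lambda=0$ to them. The other coordinates and their numbers $\lambda$ are
$$c_{i,\pm k}=k^2p_{i,k}\pm\sigma_ik\,r_{i,k},\qquad \lambda_{i,\pm k}=k^2\pm s_ik.$$
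They are listed, for $k=1,2,\dots$, in the order
$$(M,-k),\dots,(1,-k),(1,k),\dots,(M,k).$$
This defines an isomorphism $X\to\ell^2$, and the number $n$ of a coordinate is comparable to $k$. We take $\beta=1$ and $n_0=2M(k_0+1)-1$, where $k_0$ will be chosen large.

The type of $n$ is determined by the pair of coordinates numbered $n$ and $n+1$:

| Pair | Type | $\lambda_{n+1}-\lambda_n$ |
|---|---|---|
| $(i,\pm k)$, $(i+1,\pm k)$ | $i<M$ | $(s_{i+1}-s_i)k$ |
| $(M,k)$, $(M,-k-1)$ | $M$ | $(1-s_M)(2k+1)$ |
| $(1,-k)$, $(1,k)$ | $M+1$ | $2s_1k$ |

Consecutive types differ. Each gap is at least $(1-\tau_{j(n)})k/(M+1)$, and it vanishes when $\tau_{j(n)}=1$. In particular, (L1) holds.

Consider first the principal part of (3.2), namely $p_t=p_{xx}-Wr$, $r_t=r_{xx}+p_{xx}$, with $z$ frozen. It reads
$$c_{i,\pm k}'=-(k^2\pm\sigma_ik)c_{i,\pm k}-k^2(W_1r)_{i,k},\qquad r_{i,k}=\frac{c_{i,k}-c_{i,-k}}{2\sigma_ik}.$$
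Leaving aside the terms which involve the mean values, we compute $G$ for each type of active switch.

- If $j<M$, the off-diagonal entries of $G$ on the pair $(j,\pm k),(j+1,\pm k)$ are $\mp\delta\tau k/(2\sigma_{j+1})$ and $\pm\delta\tau k/(2\sigma_j)$.
- If $j=M$, then $(W_1r)_{M,k}=\delta\tau(r_{M,k-1}+r_{M,k+1})$ for $k\ge2$. The off-diagonal entries on the pair $(M,k),(M,-k-1)$ are $\frac{\delta\tau k^2}{2\sigma_M(k+1)}$ and $-\frac{\delta\tau(k+1)^2}{2\sigma_Mk}$.
- If $j=M+1$, then $c_{1,\pm k}'=-\lambda_{1,\pm k}c_{1,\pm k}\mp\delta\tau k\,c_{1,\mp k}$, and there are no other couplings.

In the first two cases all $\sigma_i\ge1/(M+1)$. Hence (L2) holds in all three cases with a constant independent of $\delta$ and $k_0$.

On each pair of the active type, $G$ has zero diagonal. Its off-diagonal entries have opposite signs and modulus at least $\delta\tau k/4$. Changing the signs of the coordinates one after another, once and for all, we make all these rotations positive. Then
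$$\Theta_n(\varphi)\ge\tfrac14\delta\tau k-(\lambda_{n+1}-\lambda_n)\sin\varphi\cos\varphi.$$
Together with the values of the gaps, this gives (L3), again with a constant independent of $\delta$ and $k_0$.

Choose $K$ so that (L1)–(L3) hold with $K/2$ in place of $K$, and then fix a small $\delta$ satisfying (1.2). These conditions survive the addition to $G$ of any operator which is sufficiently small in the norm of (L2).

There are two kinds of remaining terms. The first kind consists of the lower order terms of (3.2), the couplings with the mean values, and $(\frac d{dt}B)B^{-1}$. These operators are bounded on $\ell^2$ independently of $k_0$, so their norm in (L2) is $O(1/n_0)$. The second kind comes from the difference between $F'(u)$ and the linearization at a nearby point of $\mathcal M$. It is small from $X$ to $Y$ if $\mathcal U$ is small and $F$ is close to the model. Thus (M2), including (2.3), holds for all large $k_0$.

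*Step 4: condition (M3).* Where all switches vanish, the pair $(p,r)=(p_M,r_M)$ solves the closed system
$$p_t=p_{xx}+\psi(p)-\sigma_M^2r,\qquad r_t=r_{xx}+p_{xx}+\psi(p)-6r.\tag{3.3}$$
The energy $\mathcal E=\int_0^\pi(\frac12p_x^2-p^2+\frac14p^4+\frac12r^2)\,dx$ satisfies
$$\mathcal E'\le-\tfrac12\|p_{xx}+\psi(p)\|_{L^2}^2-4\|r\|_{L^2}^2.$$
So every solution which is odd about $\pi/2$ and has negative energy converges to $(\pm p_*,0)$.

By the energy bound and smoothing, all solutions of (3.3) with small initial data stay in a fixed bounded subset of $H^2_N\times H^1$. Let $z(t)$ follow the connection, let $r_1=\dots=r_m=0$, and let $(p_M,r_M)$ be any such solution. The lower order terms of the linearization of (3.1) are then bounded on $X$ by a fixed constant. We fix $k_0$ so large that, in addition to Step 3, all these linearizations are ladders with vanishing switches.

We now create the equilibrium $u_s=((z_*,0),0)$. Let $\chi(z)\in[0,1]$ be a cut-off function equal to $1$ near $z_*$. We take its support in a small ball, disjoint from $\mathcal N$, in which $h=z-z_*$ and to which the connection does not return. If $\tilde g$ is the reaction term of (3.1), put
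$$g_0(u)=(1-\chi(z))\tilde g(u)+\chi(z)\big[\Lambda(u-u_s)-(W_0r,0)\big],\qquad \Lambda=k_0^2+k_0.$$
This does not affect Steps 2 and 3.

The eigenvalues at $u_s$ are $\Lambda-k^2\pm\sigma_ik$, where $k\ge0$ and $0<\sigma_i<1$. They are positive for $k\le k_0$ and negative for $k>k_0$. Hence $u_s$ is hyperbolic, with unstable space $P_{n_0+1}X$.

Its unstable manifold $\mathcal W$ contains the homogeneous solution $((z(t),0),0)$, where $z(t)$ runs along the connection. The linearization along this solution has $x$-independent coefficients, so $T\mathcal W=P_{n_0+1}X$ along it.

While the switches vanish, the following subspace is invariant: $z$ is constant in $x$, $r_1=\dots=r_m=0$, and $p_M,r_M$ are odd about $\pi/2$. Choose $t_1$ after $z(t)$ has left the support of $\chi$. The unstable manifold of $u_s$ within this subspace contains points with
$$z=z(t_1),\qquad (p_M,r_M)=\pm\big[(\epsilon\cos x,0)+O(\epsilon^2)\big].$$
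For small $\epsilon\ne0$, their energy $-\pi\epsilon^2/4+O(\epsilon^3)$ is negative, and $T\mathcal W$ is narrow at them. For one of the two signs, the solution converges to the periodic orbit of $o$. By the choice of $k_0$ and Lemma 1.2, $T\mathcal W$ remains narrow along it. This proves (M3).

*Step 5: conclusion.* The closeness required in Theorem 2.2 involves only a bounded subset of $X$, and hence only the values of $g$ on some ball $B_R$. This proves the first assertion.

For the second, approximate $g_0$ in $C^2(B_R)$ by a polynomial map $g_1$, and put
$$g(u)=g_1(u)-\Big(\frac{|u|}{2R}\Big)^{2l}u.$$
For large $l$, this polynomial satisfies (0.4), and the added term is arbitrarily small in $C^2(B_R)$. Theorem 0.2 is proved. $\square$

**Remark 3.2.** Solutions of (0.3) also solve $\partial_tu=a\Delta u+g(u)$ in $(0,\pi)^d$ with Neumann conditions and, after even extension, on $\mathbb T^d$. Any global attractor of these problems contains a copy of $\mathcal A$. So assertions 2 and 3 of Corollary 0.4 hold for it, in every dimension and for the same open set of $g$.

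## Section 4. Abstract equations and analytic nonlinearities

In this section we return to (0.2), where the ladder can be prescribed directly.

**Proof of Theorem 0.3.** Take $X=Y=H$ and identify it with $\ell^2$ by the eigenbasis of $A$. Put $z=P_mu$, $B=I$, $\beta=0$ and $n_0=m$. Define
$$\bar\lambda_n=0\quad(n\le m),\qquad \bar\lambda_n=\frac{\lambda_n+\dots+\lambda_{n+l-1}}l\quad(n>m).$$
The differences $\bar\lambda_n-\lambda_n$ are bounded. The gaps $d_n=\bar\lambda_{n+1}-\bar\lambda_n$, $n\ge m$, are bounded above and away from zero.

Give the indices $n>m$ the types $1$ and $2$ alternately, and give $m$ the type $3$. Let $A(z)$ be obtained from $\operatorname{diag}(\bar\lambda_n)$ as follows: for every $n>m$, raise the $n$th entry and lower the next one by $\tau_{j(n)}(z)d_n/2$. Put
$$G(z)u=\delta\sum_{n>m}\tau_{j(n)}(z)(u_ne_{n+1}-u_{n+1}e_n).$$
With $\chi$ as in Section 3, define
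$$F_0(u)=\varrho(\|u\|^2)\Big[(A-A(z))u+G(z)u+\eta h(z)+2\bar\lambda_{m+1}\chi(z)u_{m+1}e_{m+1}\Big],$$
where $\varrho\in C_0^\infty(\mathbb R)$ equals $1$ on a large interval. The operator $A-A(z)$ is bounded, so $F_0\in C_b^\infty(H,H)$.

On $\mathcal M$, the linearization is $-A(z)+G(z)+\eta h'(z)P_m$. Since $G(z)$ is skew-symmetric, the flow on $Q_mH$ contracts exponentially. This gives (M1).

If $n>m$ and all switches except $\tau=\tau_{j(n)}$ vanish, then
$$\Theta_n(\varphi)=\delta\tau-(1-\tau)d_n\sin\varphi\cos\varphi.$$
So (M2) holds if we choose first $K$ large, then $\delta$ small, and then $\eta$ small.

Finally, $z_*$ is a hyperbolic equilibrium with unstable space $P_{m+1}H$. The linearization along the connection preserves this space, which gives (M3). Every $F\in C_b^\infty(H,H)$ generates a global attractor, so Theorem 2.2 applies.

To obtain analytic examples, write $F_0$ as a finite sum of terms $\phi_i(z,\|u\|^2)L_i(u)$. Here the $L_i$ are continuous affine maps and $\phi_i\in C_0^\infty(\mathbb R^{m+1})$. Convolution with narrow Gaussians approximates each $\phi_i$ in the Schwartz topology by entire functions. The resulting maps $F$ are real analytic, belong to $C_b^\infty$, and converge to $F_0$ in $C^1_b$. $\square$

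**Corollary 4.1.** *Assume only that $\sup_n(\lambda_{n+1}-\lambda_n)<\infty$. Then there is a real analytic $F\in C_b^\infty(H,H)$ for which assertions 2 and 3 of Corollary 0.4 hold.*

*Proof.* Select a subsequence of the eigenvalues whose gaps are bounded and at least $1$. Let $\Pi$ project onto the closed span of the corresponding eigenvectors. Theorem 0.3 gives an analytic nonlinearity $F_1$ on $\Pi H$. The equation with $F(u)=F_1(\Pi u)$ has the same attractor. $\square$

## Section 5. Concluding remarks and open problems

We finish by indicating what the results above do and do not settle.

**Remark 5.1.** The Hölder version of Mané's theorem cannot be improved to (0.1) by assuming that the nonlinearity is generic, prevalent or analytic. The sufficient condition for (0.1) in [15], finiteness of the Assouad dimension of $\mathcal A-\mathcal A$, also fails on our open sets. Indeed, by (0.5), at least $C_n^{-1}\rho^{-n\alpha_n}$ balls of radius $\rho^{1+\alpha_n}$ are needed, for a suitable $C_n$, to cover the part of $\mathcal A-\mathcal A$ within distance $2\rho$ of the origin.

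**Remark 5.2.** In [5], even non-smooth bi-log-Lipschitz embeddings of $\mathcal A$ into $\mathbb R^N$ are excluded. We exclude such embeddings only when they lead to a Lipschitz ODE, and we do not know whether the stronger property can hold on an open set. We also do not know whether the lower bound on $\lambda_{n+l}-\lambda_n$ is needed for openness in Theorem 0.3.

**Remark 5.3.** The Jordan cells of $a$ are essential in one dimension. For a diagonalizable diffusion matrix, the spectrum has arbitrarily large gaps and an inertial manifold exists. Thus Theorem 0.2 is an openness statement in $g$, and not in $a$. We have not tried to minimize the number of equations.

**Remark 5.4.** The Kwak transform gives the two-dimensional Navier–Stokes equations a leading part with the same Jordan structure [12]. By Remark 3.2, this structure cannot imply (0.1), even for generic local nonlinearities. Our construction does not apply to the Navier–Stokes nonlinearity itself, so the problem on the flat torus with a time-independent force is not settled here.
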